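\documentclass[tbtags,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\setenumerate{label=\textup{(\arabic*)}}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\ta}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pt}{\tilde p}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sv}{\ket{\chi_{r,s}}}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Super-Virasoro singular vectors and Jack superpolynomials]{Super-Virasoro singular vectors and Jack superpolynomials:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blondeau-Fournier, Mathieu, Ridout and Wood expressed the super-Virasoro singular vector at grade $rs/2$ through a differential operator applied to one Jack superpolynomial. Their derivation starts from a theorem on screening charges and assumes that the integration cycle in that theorem can be replaced by a torus. A proof is given here that needs neither input and treats the Neveu-Schwarz and Ramond sectors together. The formula is a constant term, and a geometric series shows that each positive mode of the supercurrent turns its argument into a total derivative. One coefficient of the vector is a ratio of Dyson constant terms, so the vector is not zero.
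\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of earlier results}
In the free boson realization, a Virasoro singular vector is a Jack polynomial of rectangular shape \cite{MY,AMOS,RW}. This fact has two analogues for the $N=1$ superconformal algebra. One involves Uglov polynomials and concerns the Neveu-Schwarz (NS) sector; it was proposed in \cite{BBT} and proved in \cite{Yan}. The other involves Jack superpolynomials (sJacks) and also covers the Ramond (R) sector. Formulas of this second kind were conjectured in \cite{DLM,ADM}. A different and more compact one was then derived by Blondeau-Fournier, Mathieu, Ridout and Wood \cite{BMRW}, and it is the subject of this article.

The derivation in \cite{BMRW} begins with a theorem of Kato and Matsuda \cite{KM}: an $r$-fold integral of screening currents, over a suitable cycle, produces a nonzero singular vector. The integrand is multivalued, and the delicate points are the construction of the cycle and the nonvanishing of the integral \cite{TK,KM,IK}. This cycle is assumed in \cite{BMRW} to be equivalent to the torus of the sJack scalar product. The integrand is then normal ordered and rearranged, one sector at a time. The same theorem underlies \cite{Yan}. The sequel \cite{BMRW2}, on the minimal models, again uses screening operators, together with Jack polynomials of negative parameter.

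\subsection{Outline of the argument}
We start from the formula and check that it has the required properties.
\begin{enumerate}
\item The formula depends rationally on the parameter, so we may assume that the inverse Jack parameter is a positive integer. It is then the constant term of a product $WK$, where $W$ is an explicit Laurent polynomial and $K$ is the Cauchy kernel.
\item Each positive mode $G_k$ sends $WK$ to a total derivative, whose constant term is zero. Hence the vector is singular.
\item One coefficient of the vector is the mean of a positive function. Hence the vector is nonzero.
\item When the background charge tends to infinity, the rescaled generators become multiples of single oscillators. This gives uniqueness and the identification with the singular vector of the Verma module.
\end{enumerate}

Step (2) is a super-Virasoro Ward identity. Such identities go back to the super-eigenvalue model of \cite{AIMZ}. For formal integrals with arbitrary coupling they appear in \cite[\S3.1]{CHMS} (NS) and \cite{CHJMS} (R), and the same mechanism makes screening charges commute with the algebra. Specialization to integer coupling is familiar from \cite{AMOS} and is used in \cite[App.~A]{BMRW} to evaluate norms. Step (4) is a leading-term argument of the kind used for Kac determinants.

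Our contribution is to show that these devices, applied to the formula itself, give a complete proof. It uses no vertex operators, operator product expansions, twisted cycles or determinant formulas, and one calculation serves both sectors. The free field realization and the existence of the sJacks are needed to state the formula. The only other result quoted in the proof is Dyson's constant term identity, which serves only to locate the parameters at which the vector might vanish.

\subsection{Organization of the article}
Section~\ref{sec:set} fixes the notation and states the theorem. Section~\ref{sec:proof} carries out the four steps and ends with examples. Three elementary properties of the sJacks and their scalar product are proved in Appendix~\ref{app}.

\section{Super-Virasoro singular vectors in Fock modules}\label{sec:set}

\subsection{The superconformal algebra}
Fix integers $1\le r\le s$. Put $\e=\frac12$ if $r+s$ is even (NS) and $\e=0$ if $r+s$ is odd (R). Throughout, the mode indices $k,l$ lie in $\mathbb Z+\e$, while $n,m$ lie in $\mathbb Z$. The algebra is defined by
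\begin{equation}\label{alg}
\begin{gathered}
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{c}{12}(m^3-m)\delta_{m,-n},\qquad
[L_m,G_k]=(\tfrac m2-k)G_{m+k},\\
\{G_k,G_l\}=2L_{k+l}+\tfrac c3(k^2-\tfrac14)\delta_{k,-l}.
\end{gathered}
\end{equation}
A vector is \emph{singular} if all $L_n$ and $G_k$ with $n,k>0$ annihilate it. We express all parameters through one nonzero complex number $\al$:
\begin{equation}\label{par}
t=\al^2,\qquad \al_0=\al-\frac1\al,\qquad \beta=\frac1\kappa=\frac{t-1}2,\qquad
\la=\frac{(r+1)t-(s+1)}{2\al}.
\end{equation}
In \cite{BMRW}, the numbers $\al$, $\kappa$ and $\la$ are called $\al_+$, $\kappa_+$ and $\al_{-r,-s}$. Let $M$ be the Verma module with
\[
c=\frac32-3\al_0^2,\qquad h=h_{r,s}=\frac{(rt-s)^2-(t-1)^2}{8t}+\frac{1-2\e}{16}.
\]
It has the basis
\begin{equation}\label{pbw}
G_{-k_1}\cdots G_{-k_d}L_{-n_1}\cdots L_{-n_e}\ket h,\qquad k_1>\dots>k_d\ge0,\quad n_1\ge\dots\ge n_e>0.
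\end{equation}

\subsection{Free field representation}
The Fock module is
\[
\mathcal F=\mathbb C[a_{-1},a_{-2},\dots]\otimes{\textstyle\bigwedge}[\xi_\e,\xi_{\e+1},\dots],
\]
where $a_{-n}$ has grade $n$ and $\xi_l$ has grade $l$. Its highest-weight vector $\ket\la$ is the polynomial $1$. The oscillators act by
\[
a_0=\la,\qquad a_n=n\,\partial_{a_{-n}},\qquad b_{-l}=\xi_l,\qquad b_l=\partial_{\xi_l}\qquad(n,l>0).
\]
In the R sector we also need
\[
b_0=\xi_0+\tfrac12\partial_{\xi_0},\qquad \tilde b=\xi_0-\tfrac12\partial_{\xi_0}.
\]
(In the notation of \cite{BMRW}, $\xi_0=b_0^-/\sqrt2$.) The operator $\tilde b$ squares to $-\frac12$ and anticommutes with every $b_l$, including $b_0$.

The standard realization of \eqref{alg} on $\mathcal F$ is
\begin{equation}\label{ff}
\begin{aligned}
G_k&=\sum_n a_nb_{k-n}-\al_0(k+\tfrac12)b_k,\\
L_n&=\tfrac12\sum_m a_ma_{n-m}+\tfrac12\sum_l(l+\tfrac12)b_{n-l}b_l-\tfrac12\al_0(n+1)a_n\qquad(n\ne0),
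\end{aligned}
\end{equation}
with $L_0$ equal to $h$ plus the grade. Let $\pi\colon M\to\mathcal F$ be the homomorphism that sends $\ket h$ to $\ket\la$.

\subsection{The sJack formula}
Take commuting variables $z_1,\dots,z_r$ and anticommuting variables $\ta_1,\dots,\ta_r$. The power sums are $p_n=\sum_iz_i^n$ and $\pt_n=\sum_i\ta_iz_i^n$, and $\Delta(z)=\prod_{i<j}(z_i-z_j)$. We write $\ct$ for the constant term in the $z_i$. For a positive integer $\beta$, the scalar product of two symmetric superpolynomials is
\begin{equation}\label{sp}
\langle f,g\rangle=\frac{\ct\bigl[w_\beta\,f(z^{-1},\partial_\ta)\,g(z,\ta)\big|_{\ta=0}\bigr]}{\ct[w_\beta]},
\qquad w_\beta=\prod_{i\ne j}\Bigl(1-\frac{z_i}{z_j}\Bigr)^{\beta}.
\end{equation}
By property P3 of Appendix~\ref{app}, this is a rational function of $\beta$ whose poles are negative rational numbers, which defines it for general $\beta$. It is the scalar product of \cite{BMRW}, normalized by $\langle1,1\rangle=1$.

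Let $P_\Om$ be the sJacks with parameter $\kappa$, and $Q_\Om$ their duals. Set
\[
q=\tfrac12(s-r+1)-\e\in\mathbb Z_{\ge0},\qquad \Ga=(q+r-1,\dots,q+1,q;\,).
\]
In $r$ variables, property P2 gives
\begin{equation}\label{PG}
P_\Ga=\ta_1\cdots\ta_r\,\Delta(z)\prod_iz_i^q=\pt_{q+r-1}\cdots\pt_{q+1}\pt_q.
\end{equation}
Next define
\begin{equation}\label{B}
C(x,y)=\begin{cases}\dfrac1{x-y}&\text{(NS)},\\[3mm]\dfrac{x+y}{2(x-y)}&\text{(R)},\end{cases}
\qquad
B=\prod_{i<j}\bigl(1-t\,C(z_i^{-1},z_j^{-1})\,\partial_{\ta_i}\partial_{\ta_j}\bigr).
\end{equation}
Thus $B$ is the operator $E(r;\al_+)$ of \cite{BMRW} in the NS sector, and $D(r;\al_+)$ in the R sector.\footnote{The product defining $D$ is printed over $i\neq j$ in \cite[\S4.2]{BMRW}. The examples and Appendix~B of that paper take it over $i<j$, as we do.} Let $\rho$ be the algebra isomorphism from symmetric superfunctions in infinitely many variables onto $\mathcal F$ given by
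\[
\rho(p_n)=\frac2{\al_0}\,a_{-n},\qquad \rho(\pt_n)=\frac2{\al_0}\,\xi_{n+\e}.
\]
The formula of \cite{BMRW} is
\begin{equation}\label{chi}
\sv=\sum_{d=0}^r\ \sum_{\Om\vdash(\frac12rs-\e d\,|\,d)}\langle BP_\Ga,Q_\Om\rangle\,\rho(P_\Om)\ket\la.
\end{equation}
We regard it as a rational function of $\al$ with values in the grade $rs/2$ subspace of $\mathcal F$.

\begin{theorem}\label{main}
The following statements hold in both sectors.
\begin{enumerate}
\item If $\beta$ is not a negative rational number, then $\sv$ has no pole at $\al$ and is a nonzero singular vector. At every other $\al\ne0$, the leading coefficient of its Laurent expansion is a nonzero singular vector.
\item For all but finitely many $\al$, the map $\pi$ is bijective in grades at most $rs/2$, and the singular vectors of grade $rs/2$ in $\mathcal F$ are spanned by $\sv$ in the NS sector, and by $\sv$ and $G_0\sv$ in the R sector. Thus $\sv$ is the image of the singular vector of $M$ at this grade, which is unique up to a scalar once its parity is fixed.
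\end{enumerate}
\end{theorem}

The substitution $(\al,r,s)\mapsto(-1/\al,s,r)$ preserves $\al_0$ and $\la$. The theorem therefore also contains the formulas of \cite{BMRW} for $r\ge s$, which are written in terms of $\al_-=-1/\al_+$.

\section{The Neveu-Schwarz and Ramond singular vectors}\label{sec:proof}

\subsection{Writing the formula as a constant term}
Let the $\ta_i$ anticommute with the $\xi_l$ and $b_l$, and write functions of $(z,\ta)$ to the left of Fock vectors. Since $2\beta/\al_0=\al$, applying $\rho$ to the Cauchy formula P1 gives
\[
K:=\exp\Bigl(\al\sum_{n>0}\tfrac1np_n\,a_{-n}+\al\sum_{l\ge0}\pt_{l-\e}\,\xi_l\Bigr)\ket\la
=\sum_\Om Q_\Om(z,\ta)\,\rho(P_\Om)\ket\la.
\]
All identities involving $K$ are read grade by grade, and are then finite.

The factor $\Delta(z)$ in \eqref{PG} clears the denominators of $B$, so $BP_\Ga$ is a symmetric superpolynomial. Now $P_\Ga$ has degree $(\frac12rs-\e r\,|\,r)$, and each term $C(z_i^{-1},z_j^{-1})\partial_{\ta_i}\partial_{\ta_j}$ shifts the degree by $(2\e\,|\,{-2})$. Different degrees are orthogonal, so we may let $\Om$ in \eqref{chi} run over all superpartitions:
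\begin{equation}\label{BK}
\sv=\langle BP_\Ga,K\rangle.
\end{equation}
Both $BP_\Ga$ and $K$ are polynomial in $\al$. Hence $\sv$ can have a pole only where $\beta$ is a negative rational number.

Suppose now that $\beta$ is a positive integer, so that $t=2\beta+1$ is odd. For the symmetric form $f(\partial_\ta)g|_{\ta=0}$ on the Grassmann algebra, $\partial_{\ta_i}\partial_{\ta_j}$ is adjoint to multiplication by $\ta_i\ta_j$. We can therefore move $B$ to the other side of \eqref{BK}. With $C_{ij}=C(z_i,z_j)$, the result is
\begin{equation}\label{CT}
\sv=\frac{I(WK)}{\ct[w_\beta]},\qquad I=\ct\circ\,\partial_{\ta_1}\cdots\partial_{\ta_r},
\end{equation}
where $W$ is the even Laurent polynomial
\begin{equation}\label{W}
\begin{split}
W&=w_\beta\,\Delta(z^{-1})\prod_iz_i^{-q}\prod_{i<j}(1-tC_{ij}\ta_i\ta_j)\\
&=\pm\prod_iz_i^{-\nu}\prod_{i<j}(z_i-z_j)^t\,(1-tC_{ij}\ta_i\ta_j),
\end{split}
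\end{equation}
and $\nu=q+(\beta+1)(r-1)=\frac12\bigl(s+(r-1)t\bigr)-\e$.

\subsection{Acting with the supercurrent}
The functional $I$ vanishes on the images of $\partial_{\ta_i}$ and $z_i\partial_{z_i}$. The next identity is thus the heart of the proof.

\begin{proposition}\label{key}
Let $\beta$ be a positive integer and let $k\ge0$. Then
\begin{equation}\label{ward}
G_k(WK)=\sum_{i=1}^r\Bigl[\partial_{\ta_i}\bigl(z_i^{k+\e}WK\bigr)-z_i\partial_{z_i}\bigl(z_i^{k-\e}\ta_iWK\bigr)\Bigr]
-\delta_{k,0}\,\frac{rt+s}{2\al}\,\tilde b\,WK.
\end{equation}
\end{proposition}

\begin{proof}
The sum over $i$ equals $\bigl(X-(k-\e)\pt_{k-\e}\bigr)(WK)$, where $X$ is the odd derivation
\[
X=\sum_i\bigl(z_i^{k+\e}\partial_{\ta_i}-z_i^{k+1-\e}\ta_i\partial_{z_i}\bigr).
\]
We compute $XK$ and $XW$, first for $k>0$. A prime on a sum over $l$ means that the term $l=0$, present only in the R sector, is halved. Put
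\[
S=\sideset{}{'}\sum_{0\le l<k}\pt_{l-\e}\,p_{k-l}.
\]

\emph{The factor $K$.} Since $Xp_n=-n\pt_{k+n-\e}$ and $X\pt_{l-\e}=p_{k+l}$, we have
\begin{equation}\label{XK}
XK=\al\Bigl(-\sum_{n>0}\pt_{k+n-\e}\,a_{-n}+\sum_{l\ge0}p_{k+l}\,\xi_l\Bigr)K.
\end{equation}
On the other hand, for $n,l>0$,
\[
a_nK=\al p_nK,\qquad b_lK=-\al\pt_{l-\e}K,\qquad b_0K=(\xi_0-\tfrac12\al\pt_0)K.
\]
Insert these into
\begin{equation}\label{Gk}
G_k=\sum_{n>0}a_{-n}b_{k+n}+\sum_{l>0}\xi_l\,a_{k+l}+\sum_{0\le l<k}b_l\,a_{k-l}+\bigl(\la-\al_0(k+\tfrac12)\bigr)b_k.
\end{equation}
The first two sums, together with the $\xi_0$ part of $b_0a_k$, reproduce \eqref{XK}. Collecting the other terms, we get
\begin{equation}\label{one}
XK=G_kK+(tS+u\,\pt_{k-\e})K,\qquad u=\al\la-(t-1)(k+\tfrac12).
\end{equation}

\emph{The factor $W$.} Take the logarithmic derivative of \eqref{W}. The operator $\ta_i\partial_{z_i}$ kills $C_{ij}\ta_i\ta_j$ because $\ta_i^2=0$, and $C_{ji}=-C_{ij}$. So
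\begin{equation}\label{XW}
\frac{XW}W=\nu\,\pt_{k-\e}-t\sum_{i\ne j}\ta_i\Bigl(\frac{z_i^{k+1-\e}}{z_i-z_j}-z_j^{k+\e}C_{ij}\Bigr).
\end{equation}
In both sectors the expression in parentheses is a geometric sum:
\begin{equation}\label{geo}
\frac{x^{k+1-\e}}{x-y}-y^{k+\e}C(x,y)=\sideset{}{'}\sum_{0\le l\le k}x^{l-\e}y^{k-l}.
\end{equation}
(In the R sector, use $C(x,y)=\frac x{x-y}-\frac12$.) With the right side of \eqref{geo} in place, a sum over all pairs $(i,j)$ in \eqref{XW} would give $S+r\pt_{k-\e}$. The excluded pairs $i=j$ account for $(k+\frac12)\pt_{k-\e}$ of this. Hence
\begin{equation}\label{two}
XW=(-tS+v\,\pt_{k-\e})W,\qquad v=\nu+t(k+\tfrac12-r).
\end{equation}

When \eqref{one} and \eqref{two} are combined by the Leibniz rule, $S$ cancels. Moreover,
\[
u+v=\al\la+\nu-rt+k+\tfrac12=k-\e.
\]
Thus $X(WK)=G_k(WK)+(k-\e)\pt_{k-\e}WK$, which is \eqref{ward} for $k>0$.

\emph{The Ramond zero mode.} For $k=\e=0$, equations \eqref{XK}, \eqref{Gk}, \eqref{XW} and \eqref{geo} still hold, with $p_0=r$, and \eqref{geo} equals $\frac12$. Since $\la-\frac12\al_0=(rt-s)/2\al$, they give
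\[
(G_0-X)K=\Bigl[-\al r\xi_0+\frac{rt-s}{2\al}\bigl(\xi_0-\tfrac12\al\pt_0\bigr)\Bigr]K,\qquad XW=\tfrac12s\,\pt_0W.
\]
Therefore
\[
(G_0-X)(WK)=-\frac{rt+s}{2\al}\bigl(\xi_0+\tfrac12\al\pt_0\bigr)WK=-\frac{rt+s}{2\al}\,\tilde b\,WK.\qedhere
\]
\end{proof}

Apply $I$ to \eqref{ward}. It commutes with $G_k$ and with $\tilde b$ up to the same sign $(-1)^r$, so \eqref{CT} yields
\begin{equation}\label{sing}
G_k\sv=0\quad(k>0),\qquad G_0\sv=-\frac{rt+s}{2\al}\,\tilde b\,\sv\quad\text{(R)}.
\end{equation}
These are equations between rational functions of $\al$. They hold at $\al=\sqrt3,\sqrt5,\sqrt7,\dots$, so they hold identically.

For $n>0$ we have $2L_n=\{G_\e,G_{n-\e}\}$. In the NS sector this gives $L_n\sv=0$ at once. In the R sector, $\tilde b$ anticommutes with every $G_k$, so $2L_n\sv=G_nG_0\sv$ is a multiple of $\tilde b\,G_n\sv=0$. Thus $\sv$ is singular.

\subsection{Reading off a nonzero coefficient}
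By \eqref{PG}, the coefficient of $\xi_{q+r-1+\e}\cdots\xi_{q+1+\e}\,\xi_{q+\e}$ in $K$ is $(-1)^{\binom r2}\al^rP_\Ga$. In \eqref{BK} it pairs only with the part of $BP_\Ga$ of fermionic degree $r$, which is $P_\Ga$ itself. Note that $\partial_{\ta_1}\cdots\partial_{\ta_r}\ta_1\cdots\ta_r=(-1)^{\binom r2}$ and $\Delta(z)\Delta(z^{-1})=w_1$. For a positive integer $\beta$, the coefficient of this monomial in $\sv$ is therefore
\begin{equation}\label{top}
\al^r\,\frac{\ct[w_{\beta+1}]}{\ct[w_\beta]}=\al^r\prod_{j=1}^r\frac{r\beta+j}{\beta+1}.
\end{equation}
The left side is already visibly nonzero, since $w_\beta=|\Delta|^{2\beta}$ on the unit torus. The equality is Dyson's identity $\ct[w_\beta]=(r\beta)!/(\beta!)^r$ \cite{Good}. By rationality the right side is the coefficient for all $\al$, and it is nonzero unless $\beta$ is a negative rational number.

Finally, the operators \eqref{ff} are regular at every $\al\ne0$. At such a point, the leading Laurent coefficient of a nonzero rational family of singular vectors is again singular. This proves part (1) of Theorem~\ref{main}.

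\subsection{Returning to the Verma module}
In the monomial basis of $\mathcal F$, the matrix entries of \eqref{ff} are Laurent polynomials in $\al$. As $\al\to\infty$, we have $\al_0/\al\to1$ and $\la/\al\to(r+1)/2$, so
\begin{equation}\label{lim}
\al^{-1}L_n\to\tfrac12(r-n)\,a_n\quad(n\ne0),\qquad \al^{-1}G_k\to\tfrac12(r-2k)\,b_k.
\end{equation}
The image of \eqref{pbw} under $\pi$, divided by $\al^{d+e}$, therefore tends to a nonzero multiple of $\xi_{k_1}\cdots\xi_{k_d}\,a_{-n_1}\cdots a_{-n_e}$. It follows that the determinant of $\pi$ in each grade is a nonzero Laurent polynomial. Outside a finite set of $\al$, the map $\pi$ is thus bijective in grades at most $rs/2$, and it identifies the singular vectors of $M$ and $\mathcal F$ at grade $rs/2$.

Now apply \eqref{lim} to the positive modes. A vector killed by their limits can depend only on $a_{-r}$, $\xi_{r/2}$ and $\xi_0$, among those variables that exist in the sector. There is at most one monomial of grade $rs/2$ in $a_{-r}$ and $\xi_{r/2}$. At this grade, the limiting linear system therefore has a solution space of dimension at most $1$ (NS) or $2$ (R). A minor that is nonzero in the limit is nonzero for all but finitely many $\al$, so the same bounds hold for those $\al$.

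The vector $\sv$ attains the bound in the NS sector. In the R sector, $\sv$ has the parity of $r$, and $\tilde b\sv$ is a nonzero singular vector of the opposite parity. By \eqref{sing}, the latter is a nonzero multiple of $G_0\sv$ when $rt+s\ne0$. This completes the proof of Theorem~\ref{main}.\qed

\medskip
Having a nonzero solution is a closed condition on a linear system. So we also recover the fact that $M$ has a nonzero singular vector at grade $rs/2$ for every $t\ne0$.

\subsection{Examples}

\subsubsection{The case $r=1$}
Here $B=1$, and $\sv$ is the coefficient of $z^q$ in
\[
\al\Bigl(\sum_{n\ge0}z^n\xi_{n+\e}\Bigr)\exp\Bigl(\al\sum_{n>0}\tfrac1nz^na_{-n}\Bigr)\ket\la.
\]
In particular,
\[
\ket{\chi_{1,2}}=\al(\xi_1+\al\,a_{-1}\xi_0)\ket\la,\qquad
\ket{\chi_{1,3}}=\al(\xi_{3/2}+\al\,a_{-1}\xi_{1/2})\ket\la.
\]
The second vector shows that the exceptions in part (2) of the theorem are unavoidable. For $(r,s)=(1,3)$ and $t=2$ we have $\la=0$. The image of $\pi$ at grade $3/2$ is then spanned by $\xi_{3/2}\ket\la$, and does not contain $\ket{\chi_{1,3}}$.

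\subsubsection{The case $r=s=2$}
Here $BP_\Ga=\ta_1\ta_2(z_1-z_2)-tz_1z_2$. Using $\ct[w_\beta z_1/z_2]/\ct[w_\beta]=-\beta/(\beta+1)$ in \eqref{BK}, we find
\[
\ket{\chi_{2,2}}=\frac{4t^2}{t+1}\Bigl(\xi_{3/2}\,\xi_{1/2}-\tfrac12a_{-1}^2+\tfrac14\al_0\,a_{-2}\Bigr)\ket\la.
\]
The prefactor agrees with \eqref{top}. It has a pole at $t=-1$, where the vector in parentheses remains singular.

\appendix
\section{Jack superpolynomials}\label{app}

A superpartition $\La=(\La_1,\dots,\La_d;\La_{d+1},\dots,\La_\ell)$ satisfies $\La_1>\dots>\La_d\ge0$ and $\La_{d+1}\ge\dots\ge\La_\ell>0$. We write $\La\vdash(n\,|\,d)$ when its parts sum to $n$. The symmetric superfunctions have two standard bases. The monomial $m_\La$ is the sum of the distinct images of $\ta_1\cdots\ta_d\,z_1^{\La_1}\cdots z_\ell^{\La_\ell}$ under permutations of the pairs $(z_i,\ta_i)$. The power sum is $p_\La=\pt_{\La_1}\cdots\pt_{\La_d}\,p_{\La_{d+1}}\cdots p_{\La_\ell}$. Define a bilinear form by
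\[
\langle\!\langle p_\La,p_\Om\rangle\!\rangle=\delta_{\La,\Om}\,(-1)^{\binom d2}\kappa^\ell\prod_{j\ge1}j^{n_j}n_j!\,,
\]
where $n_j$ counts the parts equal to $j$ after the semicolon.

The sJacks $P_\La$ form the unique basis over $\mathbb Q(\kappa)$ that is orthogonal for this form and unitriangular in the monomials with respect to dominance \cite{DLMo,DLMe}. They are also orthogonal for \eqref{sp} \cite{DLMo}, which is the characterization adopted in \cite{BMRW}. The dual basis is $Q_\La=P_\La/\langle\!\langle P_\La,P_\La\rangle\!\rangle$. Concerning dominance, we need only that $\Om\le\La$ forces equal degrees and the usual dominance inequalities between the parts, sorted in decreasing order.

\begin{itemize}
\item[P1.] \emph{Cauchy formula.} If $(y,\phi)$ is a second set of variables, then
\[
\sum_\La Q_\La(z,\ta)P_\La(y,\phi)=\exp\Bigl(\beta\sum_{n>0}\tfrac1np_n(z)p_n(y)+\beta\sum_{n\ge0}\pt_n(z,\ta)\pt_n(y,\phi)\Bigr).
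\]
Indeed, the left side is the same for every pair of homogeneous dual bases. For the power sums it is $\sum_\La p_\La(z,\ta)p_\La(y,\phi)/\langle\!\langle p_\La,p_\La\rangle\!\rangle$, which is the expansion of the exponential.

\item[P2.] \emph{Reduction to $r$ variables.} Suppose that $\Om\le\Ga$ and that $m_\Om$ is nonzero in $r$ variables. Then $\Om$ has exactly $r$ parts, all before the semicolon. Dominance gives $\Om_r\ge q$, and the parts are distinct, so $\Om_i\ge\Ga_i$ for all $i$. As the degrees agree, $\Om=\Ga$. Thus $P_\Ga=m_\Ga=\ta_1\cdots\ta_r\det(z_i^{q+r-j})$, which equals both expressions in \eqref{PG}.

\item[P3.] \emph{Rationality of the scalar product.} The expression $f(z^{-1},\partial_\ta)g|_{\ta=0}$ in \eqref{sp} is a symmetric Laurent polynomial. It is therefore enough to treat
\[
A_\mu=\ct[w_\beta m_\mu]/\ct[w_\beta],
\]
where $m_\mu$ is the symmetric monomial with integer exponents $\mu_1\ge\dots\ge\mu_r$. We use the usual triangularity of the Calogero-Sutherland operator. With $\nabla_i=z_i\partial_{z_i}$,
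\begin{align*}
w_\beta^{-1}\sum_i\nabla_i(w_\beta\nabla_im_\mu)
&=\Bigl[\sum_i\nabla_i^2+\beta\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(\nabla_i-\nabla_j)\Bigr]m_\mu\\
&=\omega_\mu m_\mu+\beta\sum_\eta N_{\mu\eta}m_\eta.
\end{align*}
Here $\omega_\mu=\sum_i\mu_i^2+\beta\sum_{i<j}(\mu_i-\mu_j)$, the $N_{\mu\eta}$ are integers independent of $\beta$, and $\sum_i\eta_i^2<\sum_i\mu_i^2$. This follows by grouping the monomials under each transposition and using, for $n>m$,
\[
\frac{x+y}{x-y}\,(x^ny^m-x^my^n)=x^ny^m+x^my^n+2\sum_{m<j<n}x^jy^{n+m-j}.
\]
Multiplying by $w_\beta$ and taking constant terms gives $\omega_\mu A_\mu=-\beta\sum_\eta N_{\mu\eta}A_\eta$, with $A_0=1$. For $\mu\ne0$, the factor $\omega_\mu$ can vanish only at a negative rational $\beta$. Induction on $\sum_i\mu_i^2$ shows that $A_\mu$ is rational in $\beta$, with poles only at such values. For real $\beta>0$, integration by parts gives the same recursion for the normalized integral over the torus, so that integral is the same rational function.
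\end{itemize}

\end{document}
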